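\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\R{{\mathbb R}}

\title[Colored shortest paths in the Gordian graph]{Colored shortest paths and the filtration of the Gordian graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baader and Kjuchukova showed that the knots whose groups surject onto large symmetric groups, with meridians sent to transpositions, define a 1-dense metric filtration of the Gordian graph. We give a short proof of their theorem. Density and isometry both follow from a single move, in which one crossing change takes a detour around another.
\end{abstract}

\maketitle

\section{Introduction}

The vertices of the Gordian graph $G$ are the types of smooth knots in $\R^3$, and two distinct vertices are adjacent if a crossing change turns one into the other. Since every knot can be unknotted, $G$ is connected. Its path metric $d_G$ is called the Gordian distance. Each edge of $G$ lies in arbitrarily large complete subgraphs~\cite{HU}, two knots at distance two have infinitely many common neighbors~\cite{Ba1}, and every knot has neighbors of arbitrarily high bridge number~\cite{BCJTT}. This note is concerned with a result of Baader and Kjuchukova~\cite{BK}, according to which the whole metric is already visible on knots with large symmetric quotients.

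For $n\geq 2$, an $\binom{n}{2}$-coloring of a knot $K$ is a surjective homomorphism $\pi_1(\R^3\setminus K)\to S_n$ that sends meridians to transpositions. Write $G_n$ for the subgraph of $G$ induced by the knots that are $\binom{k}{2}$-colorable for some $k\geq n$. Abelianization shows that $G_1=G_2=G$. To say that these subgraphs form a \emph{1-dense metric filtration} of $G$ means the following:
\begin{enumerate}
\item for each $n$, every knot has a neighbor in $G_n$,
\item for each $n$, the path metric of $G_n$ is the restriction of $d_G$,
\item no knot belongs to all the $G_n$.
\end{enumerate}

\begin{theorem}[Baader--Kjuchukova]\label{filtration}
The subgraphs $G_1\supset G_2\supset G_3\supset\cdots$ form a 1-dense metric filtration of $G$.
\end{theorem}

Property (3) is a count of generators. The other two properties have separate proofs in~\cite{BK}. For (1), the authors color twisted Whitehead doubles of connected sums of $(2,5)$-torus knots, starting from representations in alternating groups. For (2), they bring two crossing changes into a normal form and go through four cases, according to the colors of five arcs. We deduce both properties from one statement, in which nothing is assumed about the knot $B$.

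\begin{theorem}\label{paths}
Let $A$ be an $\binom{n}{2}$-colorable knot and let $B$ be any knot. Then there is a shortest path from $A$ to $B$ in $G$ all of whose vertices, except possibly $B$, are $\binom{n}{2}$-colorable.
\end{theorem}

The last edge of such a path gives density, so no special knots of unknotting number one have to be constructed. The case analysis is replaced by the following idea. A crossing change that destroys a coloring is encircled by a loop whose color is a 3-cycle, and a detour around this loop makes the next crossing change monochromatic.

Several ingredients come from earlier work. The count of generators, the sums of trefoils in Section~2, and the plan of repairing a path one vertex at a time by looking for commuting colors are taken from~\cite{BK}. The argument given there for (2) does not use the coloring of the far endpoint either, although it is not applied to (1). The description of two crossing changes by chords is that of~\cite{Ba1}. Entangling two clasps to produce new common neighbors is a technique of~\cite{Ba1,Ba2}, extended recently by Miller~\cite{Mi}. Steering a band so as to realize a prescribed conjugation is familiar from Johnson's construction of quotients of knot groups~\cite{Jo}. None of the results of these papers is assumed below. In the final section we apply the same move to other groups.

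\section{Colorings of knots and clasps}

By the Wirtinger presentation~\cite{CF}, an $\binom{n}{2}$-coloring amounts to labeling the arcs of a diagram with transpositions that generate $S_n$, subject to one rule: a strand of color $t$ takes the color $sts$ when it passes under an arc of color $s$. Orientations play no role, since the colors are involutions. If two transpositions $s,t$ do not commute, then $st$ is a 3-cycle and $sts=tst$.

Transpositions that generate $S_n$ are the edges of a connected graph on $n$ vertices, so there are at least $n-1$ of them. Hence a knot that has a diagram with $r$ arcs does not lie in $G_{r+2}$. This is property (3).

Next, no $G_n$ is empty. For $n\geq 3$, let $T_n$ be the closure of the braid $\sigma_1^3\sigma_2^3\cdots\sigma_{n-2}^3$ on $n-1$ strands, a connected sum of $n-2$ trefoils. Give the strands the initial colors $(1\,2),(1\,3),\ldots,(1\,n)$. Any two of these satisfy $sts=tst$, so each factor $\sigma_i^3$ returns its two colors unchanged:
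$$(s,t)\mapsto(sts,s)\mapsto(t,sts)\mapsto(s,t).$$
Thus $T_n$ is $\binom{n}{2}$-colorable. From now on we fix $n$ and speak simply of colorings.

A \emph{chord} of a knot $K$ is a narrow embedded band $\gamma$ that meets $K$ exactly in its two short sides, together with a sign. A thin ball $N(\gamma)$ around the band meets $K$ in two parallel strands. Replacing them by the clasp $\sigma^{\pm2}$, that is, by a full twist of the given sign, produces a knot $K_\gamma$ that is one crossing change away from $K$. Every crossing change arises in this way, since switching a crossing $\sigma^{\pm1}$ is the same as inserting $\sigma^{\mp2}$ next to it. By isotopy extension, moving $\gamma$ through chords of $K$ does not change the type of $K_\gamma$. In particular, any two crossing changes on $K$ can be represented by disjoint chords: slide their ends apart, put their cores in general position, and narrow the bands.

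Cutting $N(\gamma)$ across the middle of the band, we find a disc $D$ that is disjoint from $K$ and separates the two parallel strands. We call the circle $\partial D\subset\partial N(\gamma)$ the \emph{belt} of $\gamma$. If $K$ is colored, the \emph{end colors} of $\gamma$ are the images of the meridians of $K$ at the two ends of $\gamma$, both joined along $\gamma$ to a base point on its core. This pair is well defined up to simultaneous conjugation.

\begin{lemma}\label{clasp}
Let $\gamma$ be a chord of a knot $K$.
\begin{enumerate}
\item[(a)] If $K$ has a coloring for which the end colors of $\gamma$ commute, then $K_\gamma$ is colorable.
\item[(b)] If $K$ is not colorable, then every coloring of $K_\gamma$ sends the belt of $\gamma$ to a 3-cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
Shrink $N(\gamma)$ by an ambient isotopy, so that it appears in a diagram of $K$ as a small box containing just two vertical strands. The end colors of $\gamma$ are the colors of these strands. Strands with commuting colors keep their colors when they cross, so a clasp between them can be inserted or deleted without affecting the coloring. This proves (a).

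For (b), color the diagram of $K_\gamma$. Inside the box, each strand passes under the other exactly once. Let $t$ and $sts$ be the colors at the two ends of one strand, where $s$ is the color of the arc it passes under. If $s$ and $t$ commuted, we could delete the clasp and obtain a coloring of $K$. So they do not commute. The belt bounds a disc in $\partial N(\gamma)$ that is punctured by precisely the two ends of our strand. Its image is therefore conjugate to $t\cdot sts=(ts)^2$, which is a 3-cycle.
\end{proof}

\section{Rerouting a crossing change}

In this section we show that the middle vertex of a path of length two can be made colorable whenever the first vertex is. Both theorems then follow in a few lines.

\begin{lemma}\label{detour}
Suppose that $A$ and $B$ are each one crossing change away from a knot $K$, and that $A$ is colorable. Then they are each one crossing change away from a colorable knot $K'$.
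\end{lemma}

\begin{proof}
If $K$ is colorable, take $K'=K$. Assume that it is not. Write $A=K_\alpha$ and $B=K_\beta$, where the chord $\beta$ is disjoint from the ball $N=N(\alpha)$. Let $m=\partial D$ be the belt of $\alpha$, and let $\rho$ be a coloring of $A$. By Lemma~\ref{clasp}(b), $\rho$ sends $m$ to a 3-cycle.

Let $\beta'$ be any chord of $K$ that is disjoint from $N$ and isotopic to $\beta$ through chords of $K$. The isotopy is allowed to pass through $N$. Since $A$ and $K$ agree outside $N$, we can also regard $\beta'$ as a chord of $A$. The knot
$$K'=A_{\beta'}=(K_{\beta'})_\alpha$$
is one crossing change away from $A$, and one crossing change away from $K_{\beta'}$, which has the type of $B$. By Lemma~\ref{clasp}(a), it suffices to choose $\beta'$ so that its end colors under $\rho$ commute.

Put the base point on the core of $\beta$, and let $u,v$ be the end colors of $\beta$. If they commute, take $\beta'=\beta$. Otherwise $vu$ is a 3-cycle, and
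$$(vu)\,v\,(vu)^{-1}=v(uvu)v=v(vuv)v=u.$$
Choose a path $w$ in $\R^3\setminus A$ from the base point to $m$, and consider the loop $\lambda=wmw^{-1}$. Preceding $w$ by a loop $g$ conjugates $\rho(\lambda)$ by $\rho(g)$. As $\rho$ is surjective and all 3-cycles are conjugate in $S_n$, we can arrange that
$$\rho(\lambda)=vu.$$
The tangle $A\cap N$ is a braid, so $w$ can be homotoped out of $N$ within $\R^3\setminus A$. By general position, we may then assume that $w$ is an embedded arc that meets $\beta\cup N$ only in its endpoints.

Thicken $w$ to a narrow strip. Together with $D$, it forms an embedded disc that is disjoint from $K$ and meets the core of $\beta$ in a short boundary arc. Push $\beta$ across this disc, and slightly further so that it clears $N$. This is an isotopy through chords of $K$. The resulting chord $\beta'$ follows $\beta$ from its first end to the base point, runs out along $w$, goes once around $m$, comes back along $w$, and continues along $\beta$ to its second end. Giving the strip a half twist if necessary, we make the detour traverse $\lambda$ rather than $\lambda^{-1}$. The end colors of $\beta'$, read from the start of the detour, are then $u$ and $\rho(\lambda)\,v\,\rho(\lambda)^{-1}=u$. They are equal, so $K'$ is colorable.
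\end{proof}

\begin{proof}[Proof of Theorem~\ref{paths}]
Take any shortest path $A=K_0,K_1,\ldots,K_d=B$. For $i=1,\ldots,d-1$ in turn, the knot $K_{i-1}$ is already colorable, and Lemma~\ref{detour} replaces $K_i$ by a colorable knot that is one crossing change away from both $K_{i-1}$ and $K_{i+1}$. In the end we still have a sequence of $d=d_G(A,B)$ crossing changes from $A$ to $B$, hence a shortest path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{filtration}]
Property (3) was checked in Section~2.

For (2), let $A,B\in G_n$. Then $A$ is $\binom{k}{2}$-colorable for some $k\geq n$, and the shortest path from $A$ to $B$ given by Theorem~\ref{paths} lies in $G_n$.

For (1), let $B$ be any knot. By (3), there is a $k\geq\max(n,3)$ with $B\notin G_k$. Apply Theorem~\ref{paths} to the $\binom{k}{2}$-colorable knot $A=T_k$, which is different from $B$. The vertex preceding $B$ on the resulting path is a neighbor of $B$ in $G_k\subset G_n$.
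\end{proof}

\begin{remark}
When $B$ is the trivial knot, this argument produces knots of unknotting number one in every $G_n$, but it does not control their bridge numbers from above. The Whitehead doubles of~\cite{BK} are still needed for the application made there to the Meridional Rank Conjecture, which is not part of Theorem~\ref{filtration}.
\end{remark}

\section{Colorings by other groups}

The detour uses very little about symmetric groups. Let $H$ be a group generated by a conjugacy class $C$, and assume that every non-trivial normal subgroup of $H$ acts transitively on $C$ by conjugation. Examples are the reflections in the dihedral group of order $2p$, for an odd prime $p$, and any non-trivial conjugacy class in a non-abelian simple group. Call an oriented knot colorable if its group surjects onto $H$ with the positive meridians sent into $C$. Then Theorem~\ref{paths} remains true, with orientations carried along the crossing changes.

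Indeed, Lemma~\ref{clasp}(a) is unchanged. In part (b), the image of the belt is now conjugate to a commutator of $s^{\pm1}$ and $t^{\pm1}$, so it is non-trivial whenever $K$ is not colorable. In the proof of Lemma~\ref{detour}, the normal closure of $\rho(m)$ therefore acts transitively on $C$, and some product of conjugates of $\rho(m)^{\pm1}$ conjugates $v$ to $u$. One detour conjugates the second end color by any prescribed conjugate of $\rho(m)^{\pm1}$ and leaves the first alone. Hence finitely many detours make the end colors equal, and the rest of the proof is the same.

For instance, let $p$ be an odd prime. The knots with a non-trivial Fox $p$-coloring, which include the $(2,p)$-torus knot, induce an isometrically embedded subgraph of $G$, and every other knot is adjacent to one of them.

\end{document}
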